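\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{subsection}

\newcommand\bC{{\mathbb C}}
\newcommand\bP{{\mathbb P}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\fb{{\mathfrak b}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Lie{\operatorname{Lie}}
\newcommand\ndim{\operatorname{nefdim}}
\newcommand\pr{\operatorname{pr}}
\newcommand\tr{\operatorname{tr}}
\newcommand\lto{\longrightarrow}

\title{The nef dimension of a nef tangent bundle}
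\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex Fano manifold whose tangent bundle is nef. A weak
form of the Campana--Peternell conjecture predicts that the
tautological line bundle on $\bP(T_X)$ has maximal numerical
dimension. We prove that it has maximal nef dimension. Hence the weak
conjecture, which we do not settle, is equivalent to the abundance of
this line bundle. For an arbitrary projective manifold with nef tangent
bundle, we compute the nef dimension in terms of the abelian factors of
finite \'etale covers.
\end{abstract}

\maketitle

\section*{Introduction}

Campana and Peternell conjectured in \cite{CP91} that every Fano
manifold with nef tangent bundle is a flag variety. This has been
confirmed in small dimensions (see \cite{Kan17} for dimension five) and
under various additional assumptions (see the survey \cite{MOSWW15}).
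A basic difficulty is that nefness is a numerical condition, whereas
the conclusion requires global vector fields.

\medskip

An intermediate step concerns the tautological line bundle $\xi$ on
$\bP(T_X)$. The \emph{weak Campana--Peternell conjecture} asserts that
$\xi$ is big for any Fano manifold $X$ with nef tangent bundle.
Equivalently, the top Segre number of $T_X$ is positive (see
\cite{MOSWW15}, and the introduction of \cite{AMW23}). When this holds,
$\xi$ is semiample by the base point free theorem, and the cotangent
bundle $T^*X$ is a symplectic resolution of an affine cone, as it is
for flag varieties.

\medskip

The positivity of the nef line bundle $\xi$ is measured by its Iitaka
dimension, its numerical dimension, and its nef dimension. The last of
these was introduced in \cite{BCE02}. They satisfy
$$
\kappa(\xi) \leq \nu(\xi) \leq \ndim(\xi) \leq 2n-1,
$$
where $n = \dim(X)$. The weak conjecture says that $\nu(\xi) = 2n-1$,
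and then all three numbers are equal.

\medskip

Our main result (Theorem \ref{thm:fano}) gives the predicted value for
the last of them, in all dimensions and with no assumption on sections:
\emph{if $X$ is a Fano manifold with nef tangent bundle, then
$\ndim(\xi) = 2n-1$.} In geometric terms, no complete curve passes
through a very general point of $T^*X$.

\medskip

This falls short of the weak conjecture, since a nef line bundle of
maximal nef dimension need not be big. What it proves is that the
conjecture is a problem of abundance: \emph{$\xi$ is big as soon as
$\kappa(\xi) = \nu(\xi)$}, or even as soon as
$\nu(\xi) = \ndim(\xi)$ (Corollary \ref{cor:equiv}). The special case
where $\xi$ is assumed semiample is easier, and we claim no priority
for it.

\medskip

We also determine the nef dimension for every projective manifold $X$
with nef tangent bundle (Theorem \ref{thm:general}):
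\emph{the number $2n-1-\ndim(\xi)$ is the largest dimension of an
abelian variety that splits off as a factor of a finite \'etale cover
of $X$.} This complements the structure theorem of Demailly, Peternell
and Schneider \cite{DPS94}, according to which some finite \'etale
cover of $X$ is a smooth family of Fano manifolds over an abelian
variety. In general that family is not a product, even after a further
\'etale cover.

\medskip

Let us outline the argument for a Fano manifold. Suppose that
$d := 2n-1-\ndim(\xi)$ is positive. Then an open subset of $T^*X$ is
fibred by projective manifolds of dimension $d$. We average the
symplectic form $\sigma$ of $T^*X$ over a multisection of that
fibration. The nefness of $T_X$ prevents the fibres from escaping
partly to infinity (Proposition \ref{prop:proper}), so that the average
extends to a regular $2$-form $\sigma'$ on the whole of $T^*X$. The
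eigenvalues of $\sigma'$ relative to $\sigma$ can be computed along a
general fibre: they are $0$ and $1$. By homogeneity, this yields a
direct summand of rank $d$ of $T_X$, tangent to the images of the
fibres (Proposition \ref{prop:summand}). Consequently, all the fibres
that meet a given cotangent space have the same image in $X$. The
canonical bundle of $X$ is then numerically trivial on that image,
which is impossible.

\medskip

The closest model for such a statement is Matsushita's theorem
\cite{Ma99} that a nontrivial fibration of an irreducible symplectic
manifold is Lagrangian. Its proof uses Hodge theory on the compact
total space, which is not available for $T^*X$. We use instead traces
of holomorphic forms, in the manner of Mumford \cite{Mu68}. The
endomorphism attached to a pair of $2$-forms is the familiar recursion
operator of bihamiltonian geometry.

\bigskip

\noindent
{\bf Notation.}
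The ground field is $\bC$. Varieties are irreducible, and a
\emph{manifold} is a nonsingular variety. A property holds at a
\emph{very general} point if it holds outside a countable union of
proper closed subsets. Numerical equivalence is denoted by $\equiv$.

\medskip

Unless otherwise stated, $X$ is a projective manifold of dimension
$n \geq 1$ whose tangent bundle $T_X$ is nef. We denote by
$$
p : M := T^*X \lto X
$$
its cotangent bundle, and by $M^{\circ}$ the complement of the zero
section. The group $\bC^*$ acts on $M$ by scalar multiplication. A
function or a form has \emph{weight} $m$ if its pull-back by any
$t \in \bC^*$ is its multiple by $t^m$. The symplectic form
$\sigma = d\theta$, where $\theta$ is the Liouville form, has weight
$1$.

\section{Complete subvarieties of the cotangent bundle}

\subsection{The tautological line bundle}
\label{subsec:taut}

Consider the quotient map
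$$
q : M^{\circ} \lto P := M^{\circ}/\bC^* = \bP(T_X)
$$
and the line bundle $\xi := \cO_P(1)$, which is nef by assumption. Then
$M^{\circ}$ is the complement of the zero section in $\xi^{-1}$, and
\begin{equation}\label{eqn:can}
\omega_P \cong \xi^{-n}.
\end{equation}

We recall the \emph{nef reduction} of $\xi$ from
\cite[Thm.~2.1]{BCE02}. There exist a dense open subset
$P_0 \subset P$, a manifold $B_0$ and a smooth projective surjective
morphism with connected fibres
$$
\varphi : P_0 \lto B_0
$$
with the following two properties. First, $\xi$ is numerically trivial
on every fibre of $\varphi$. Second, every complete curve $C$ through a
very general point of $P$ such that $\xi \cdot C = 0$ lies in a fibre
of $\varphi$. The \emph{nef dimension} of $\xi$ is
$\ndim(\xi) := \dim(B_0)$. We put
$$
d = d(X) := 2n - 1 - \ndim(\xi).
$$

One has $\kappa(\xi) \leq \nu(\xi) \leq \ndim(\xi)$ (see
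\cite{BCE02}). If $\kappa(\xi) = \nu(\xi)$, then $\xi$ is called
\emph{abundant}. In that case, on some birational model of $P$, a power
of $\xi$ is pulled back from a variety of dimension $\kappa(\xi)$ (see
\cite[Prop.~2.1]{Kaw85}). Thus,
\begin{equation}\label{eqn:abund}
\kappa(\xi) = \nu(\xi) \quad \Longrightarrow \quad
\nu(\xi) = \ndim(\xi).
\end{equation}
This applies in particular when $\xi$ is semiample.

\begin{lemma}\label{lem:complete}
Let $V \subset M$ be a complete subvariety, not contained in the zero
section. Then $V \subset M^{\circ}$, the restrictions of $p$ and $q$ to
$V$ are finite, and $q^*\xi$ is trivial on $V$.
\end{lemma}

\begin{proof}
Suppose that $V$ meets the zero section. Then $V$ contains a complete
curve that meets the zero section without lying in it. On the
normalisation $C$ of that curve, the pull-back of $\Omega^1_X$ has a
nonzero section with a zero. Hence it has a line subbundle of positive
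degree, which contradicts the nefness of $T_X$.

The other assertions hold because $p$ and $q$ are affine morphisms, and
$q^*\xi^{-1}$ has a tautological section without zeros.
\end{proof}

\subsection{A fibration by complete subvarieties}
\label{subsec:fib}

The nef reduction can be lifted to the cotangent bundle:

\begin{proposition}\label{prop:fib}
There exist a dense $\bC^*$-stable open subset $M_0 \subset M^{\circ}$,
a manifold $Y_0$ with an action of $\bC^*$, and an equivariant smooth
projective surjective morphism
$$
\pi : M_0 \lto Y_0
$$
with connected fibres of dimension $d$. Every complete subvariety of
$M$ through a very general point lies in a fibre of $\pi$.
\end{proposition}

\begin{proof}
Let $P_b$ be the fibre of $\varphi$ at $b \in B_0$. Its normal bundle
is trivial, so that $\omega_{P_b} \cong \xi^{-n}\vert_{P_b}$ by
(\ref{eqn:can}). Thus $\omega_{P_b}$ is numerically trivial, and hence
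torsion (see \cite{Be83}). So $\xi\vert_{P_b}$ is torsion.

For each $m \geq 1$, the set of those $b$ such that $\xi^m\vert_{P_b}$
is trivial is closed in $B_0$. These countably many sets cover $B_0$,
so one of them equals $B_0$. Choose the smallest such $m$. After
shrinking $B_0$, we may assume that $\xi\vert_{P_b}$ has order exactly
$m$ for all $b$. By the seesaw theorem, we may also assume that $\xi^m$
is trivial on $P_0$.

A trivialisation defines a function $u : M_0 \to \bC^*$ of weight $m$,
where $M_0 := q^{-1}(P_0)$. The map
$(q,u) : M_0 \to P_0 \times \bC^*$ is finite and \'etale. Therefore,
$$
\pi := (\varphi \circ q, u) : M_0 \lto Y_0 := B_0 \times \bC^*
$$
is smooth, projective, surjective and equivariant. Its fibres are the
cyclic covers of degree $m$ of the $P_b$ defined by $\xi$. They are
connected, since $\xi\vert_{P_b}$ has order $m$.

Let $z \in M_0$ be a very general point, and $C \subset M$ a complete
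curve through $z$. By Lemma \ref{lem:complete}, $q(C)$ is a complete
curve of degree $0$ for $\xi$, and so lies in a fibre of $\varphi$.
Then $u$ is regular on $C$, and hence constant. Thus $C$ lies in a
fibre of $\pi$. This proves the last assertion, since a complete
subvariety of positive dimension through $z$ is covered by such curves.
\end{proof}

So $d(X)$ is the largest dimension of a complete subvariety through a
very general point of $T^*X$. It follows that $d(X)$ is unchanged by
finite \'etale covers. Also,
\begin{equation}\label{eqn:prod}
d(G \times Y) = \dim(G) + d(Y)
\end{equation}
for any abelian variety $G$ and any projective manifold $Y$ with nef
tangent bundle, because
$T^*(G \times Y) = G \times \Lie(G)^* \times T^*Y$. Here we put
$d(Y) := 0$ if $Y$ is a point.

\subsection{A properness result}
\label{subsec:proper}

We do not know that $\pi$ extends to a morphism on $M$. The next
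statement is an adequate substitute. Let $R$ denote the closure of
$M_0 \times_{Y_0} M_0$ in $M \times M$.

\begin{proposition}\label{prop:proper}
The second projection $R \to M$ is proper.
\end{proposition}

\begin{proof}
We may assume that $d \geq 1$. Let $\overline{M}$ be the projective
completion of the vector bundle $M$. We have to show that $R$ is closed
in $\overline{M} \times M$. For this, consider a nonsingular curve $S$,
a point $o \in S$, and a morphism
$$
(z,z') : S \setminus \{o\} \lto M_0 \times_{Y_0} M_0
$$
such that $z'$ extends to a morphism $S \to M$. It is enough to prove
that $z$ extends to a morphism $S \to M$ as well. In doing so, we may
replace $S$ with a neighbourhood of $o$, or with a finite cover.

View $z$ and $z'$ as points of the same geometric fibre of $\pi$, over
an algebraic closure of $\bC(S)$. That fibre is a projective variety,
so that the two points lie on an irreducible curve in it. Normalise
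this curve and take a model over a suitable replacement of $S$. We
obtain a nonsingular surface $\Sigma$, a projective morphism
$\Sigma \to S$ with connected fibres, two sections $s,s'$ of that
morphism, and a morphism
$$
h : \Sigma \setminus \Sigma_o \lto M_0
$$
such that $h \circ s = z$ and $h \circ s' = z'$. Here $\Sigma_o$
denotes the fibre at $o$. After blowing up points of that fibre, we may
assume that $q \circ h$ extends to a morphism
$\bar{h} : \Sigma \to P$.

Now $h$ is a rational section of $\bar{h}^*\xi^{-1}$, whose divisor $D$
is supported in $\Sigma_o$. Since $\xi$ is nef, we have
$D \cdot C \leq 0$ for every component $C$ of $\Sigma_o$. But
$D \cdot \Sigma_o = 0$, and hence $D \cdot C = 0$ for all these
components. By Zariski's lemma (see \cite[Lem.~III.8.2]{BHPV04}),
$$
D = c \, \Sigma_o
$$
for some rational number $c$.

It follows that $z$ and $z'$ both have order $c$ at $o$, as rational
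sections of $(\bar{h} \circ s)^*\xi^{-1}$ and
$(\bar{h} \circ s')^*\xi^{-1}$. These line bundles are subbundles of
pull-backs of $\Omega^1_X$. Since $z'$ extends, we have $c \geq 0$, and
therefore $z$ extends.
\end{proof}

\section{The averaged symplectic form}

In this section, we assume that $d \geq 1$.

\subsection{Construction}
\label{subsec:constr}

We use the following classical property of traces.

\begin{lemma}\label{lem:trace}
Let $g : V \to W$ be a proper, surjective and generically finite
morphism of manifolds, and $\beta$ a regular differential form on $V$.
Then the form $\tr_g(\beta)$, defined where $g$ is finite \'etale by
summing over the branches of $g^{-1}$, extends to a regular form on
$W$.
\end{lemma}

\begin{proof}
We may remove from $W$ any closed subset of codimension at least $2$.
So we may assume that $g$ is finite, and has the form
$(t,x) \mapsto (w,x) = (t^e,x)$ in local analytic coordinates. The sum
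of $t^k \, dx_I$ over the $e$ branches is $e \, w^{k/e} \, dx_I$ if $e$
divides $k$, and $0$ otherwise. For $k \geq 1$, the sum of
$t^{k-1} \, dt \wedge dx_I$ is $w^{k/e - 1} \, dw \wedge dx_I$ if $e$
divides $k$, and $0$ otherwise. Thus no pole occurs.
\end{proof}

Fix a fibre $F$ of $\pi$. Since $p\vert_F$ is finite, we have
$d \leq n$. Let $H \subset X$ be the intersection of $d$ general
members of a very ample linear system. By Bertini's theorem,
$p^{-1}(H)$ meets $F$ transversally in $N \geq 1$ points. Put
$$
Z := p^{-1}(H) \cap M_0.
$$
The map $Z \to Y_0$ is proper and equivariant. Hence it is finite
\'etale of degree $N$ over a nonempty $\bC^*$-stable open subset of
$Y_0$. We replace $Y_0$ with that subset, and shrink $M_0$ and $Z$
accordingly. This does not change $R$. We now define
\begin{equation}\label{eqn:avg}
\sigma' := \frac{1}{N} \, \pi^* \tr_{Z/Y_0}(\sigma\vert_Z).
\end{equation}

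\begin{proposition}\label{prop:ext}
The form $\sigma'$ extends to a regular $2$-form of weight $1$ on $M$.
\end{proposition}

\begin{proof}
The assertion on the weight holds because $\sigma$ has weight $1$, the
subset $Z$ is $\bC^*$-stable and $\pi$ is equivariant.

The projection $\pr_2 : Z \times_{Y_0} M_0 \to M_0$ is finite \'etale,
and
$$
N \sigma' = \tr_{\pr_2}(\pr_1^*\sigma)
$$
by base change. Let $\Gamma$ be a desingularisation of an irreducible
component of the closure of $Z \times_{Y_0} M_0$ in $R$. The form
$\pr_1^*\sigma$ is regular on $\Gamma$. Moreover, $\Gamma \to M$ is
dominant and generically finite, and it is proper by Proposition
\ref{prop:proper}. We conclude by applying Lemma \ref{lem:trace} to
each component.
\end{proof}

\subsection{The associated endomorphism}
\label{subsec:endo}

Since $\sigma$ is nondegenerate, there is a unique endomorphism $J$ of
the vector bundle $T_M$ such that
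$$
\sigma'(v,w) = \sigma(Jv,w)
$$
for all tangent vectors $v,w$ at the same point. As both forms are
alternating, $J$ is self-adjoint with respect to $\sigma$. We denote by
$\cV := \Ker(d\pi) \subset T_{M_0}$ the tangent bundle along the fibres
of $\pi$.

\begin{lemma}\label{lem:char}
We have $J(\cV) = 0$. The characteristic polynomial of $J$ at every
point of $M$ is $t^{2d}(t-1)^{2n-2d}$.
\end{lemma}

\begin{proof}
A regular $1$-form on a projective manifold is closed. Thus
$\sigma = d\theta$ vanishes on the fibres of $\pi$, that is,
$$
\cV \subset \cV^{\perp},
$$
where the orthogonal is taken with respect to $\sigma$. We claim that
\begin{equation}\label{eqn:agree}
\sigma'(v,w) = \sigma(v,w) \qquad (v,w \in \cV^{\perp}).
\end{equation}

For a regular function $f$ on an open subset $U \subset Y_0$, define
the vector field $v_f$ on $\pi^{-1}(U)$ by
$\sigma(v_f,\cdot) = d(\pi^*f)$. Such fields span $\cV^{\perp}$ at
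every point. If $g$ is another regular function on $U$, then
$$
\sigma(v_f,v_g) = v_g(\pi^*f)
$$
is constant on the fibres of $\pi$, as they are complete and connected.
Since this holds for all $f$, the field $v_g$ projects to a vector
field $\bar{v}_g$ on $U$.

Let $s$ be a local analytic section of $\pi$. Then
$ds(\bar{v}_f) - v_f$ takes its values in $\cV$, and likewise for $g$.
As $\cV$ is orthogonal to $\cV^{\perp} \supset \cV$, we obtain
$$
(s^*\sigma)(\bar{v}_f,\bar{v}_g) = \sigma(v_f,v_g) \circ s.
$$
The right-hand side is the value of $\sigma(v_f,v_g)$ on the whole
fibre. Locally on $Y_0$, the form $\sigma'$ is the mean of the $N$
forms $\pi^*s^*\sigma$, where $s$ runs over the sections with values in
$Z$. This proves (\ref{eqn:agree}).

By (\ref{eqn:avg}), $\cV$ lies in the kernel of $\sigma'$. Therefore
$J(\cV) = 0$ and $J(T_{M_0}) \subset \cV^{\perp}$. Also,
(\ref{eqn:agree}) means that $(J - 1)(\cV^{\perp}) \subset \cV$. So $J$
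preserves the filtration
$$
0 \subset \cV \subset \cV^{\perp} \subset T_{M_0}
$$
and acts on the successive quotients by the scalars $0$, $1$, $0$.
These quotients have ranks $d$, $2n-2d$, $d$. This gives the
characteristic polynomial on $M_0$, and hence on $M$ by density.
\end{proof}

We now use the weight of $\sigma'$ to descend to $X$.

\begin{proposition}\label{prop:summand}
There is a decomposition $T_X = \cF \oplus \cG$ into subbundles, such
that $\cF$ has rank $d$ and $dp(\cV) \subset p^*\cF$.
\end{proposition}

\begin{proof}
Let $x_1,\ldots,x_n$ be local coordinates on $X$, and $y_1,\ldots,y_n$
the associated linear coordinates on the fibres of $M$, so that
$\sigma = \sum_j dy_j \wedge dx_j$. Being regular of weight $1$, the
form $\sigma'$ can be written as
$$
\sigma' = \sum_{i,j} a_{ji}(x) \, dy_j \wedge dx_i
+ \sum_{i,j,k} b_{ijk}(x) \, y_j \, dx_i \wedge dx_k.
$$
For any tangent vector $v$ to $M$, it follows that
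$$
dx_j(Jv) = \sigma\Big(\frac{\partial}{\partial y_j}, Jv\Big)
= \sigma'\Big(\frac{\partial}{\partial y_j}, v\Big)
= \sum_i a_{ji}(x) \, dx_i(v).
$$
In other words,
\begin{equation}\label{eqn:desc}
dp \circ J = a \circ dp
\end{equation}
for a locally defined endomorphism $a$ of $T_X$. As $dp$ is surjective,
$a$ is unique, and hence is defined on the whole of $X$.

By (\ref{eqn:desc}), $J$ preserves $\Ker(dp)$ and acts on the quotient
$p^*T_X$ via $a$. The form $\sigma$ puts these two bundles in duality,
and $J$ is self-adjoint. Thus $J$ acts on $\Ker(dp)$ via the transpose
of $a$. So the characteristic polynomial of $J$ is the square of that
of $a$. By Lemma \ref{lem:char}, the latter equals $t^d(t-1)^{n-d}$ at
every point.

The generalised eigenspaces $\cF := \Ker(a^n)$ and
$\cG := \Ker\big((a-1)^n\big)$ are therefore complementary subbundles
of ranks $d$ and $n-d$. Finally, $J(\cV) = 0$ and (\ref{eqn:desc})
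imply that $dp(\cV) \subset p^*\cF$.
\end{proof}

\subsection{A foliation with compact general leaves}
\label{subsec:leaves}

We keep the notation of Proposition \ref{prop:summand}.

\begin{proposition}\label{prop:leaves}
{\rm (i)} The subbundle $\cF$ is involutive, and the image $p(F)$ of
every fibre $F$ of $\pi$ is a leaf of $\cF$.

\smallskip

\noindent
{\rm (ii)} The canonical bundle $\omega_X$ is numerically trivial on
each $p(F)$.
\end{proposition}

\begin{proof}
(i) The morphism $p\vert_F$ is finite, and hence generically immersive.
So $W := p(F)$ is a closed subvariety of dimension $d$. By Proposition
\ref{prop:summand}, its tangent space at a general point is the fibre
of $\cF$ at that point. Thus the local sections of $\cF$ are tangent to
$W$, and the $\cO_X$-linear map
$$
\wedge^2 \cF \lto T_X/\cF
$$
induced by the Lie bracket vanishes along $W$. The subvarieties $W$
cover the dense open subset $p(M_0)$, so that this map is zero. Hence
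$\cF$ defines a regular foliation. Each $W$ is invariant under that
foliation, connected, and of the same dimension as the leaves. So $W$
is a leaf. In particular, it is nonsingular.

(ii) Choose $x \in W$. The set $M_0 \cap T_x^*X$ is open and nonempty
in $T^*_xX$, so it contains a basis $z_1,\ldots,z_n$. Let $F_i$ be the
fibre of $\pi$ through $z_i$. Then $p(F_i)$ is a leaf through $x$, and
hence $p(F_i) = W$ for all $i$.

The maps $F_i \to W$ are finite surjective morphisms of manifolds, and
so are flat. Thus $F_1 \times_W \cdots \times_W F_n$ is finite and flat
over $W$. Let $W'$ be an irreducible component through
$(z_1,\ldots,z_n)$, with its reduced structure. By flatness, the finite
map $g : W' \to W$ is surjective.

The $n$ projections $W' \to F_i \subset M$ are sections of
$g^*\Omega_X^1$. Their exterior product is a section of $g^*\omega_X$
that does not vanish at $(z_1,\ldots,z_n)$. Since $\omega_X^{-1}$ is
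nef, the zero divisor of that section has nonpositive degree with
respect to an ample class on $W'$, and is therefore empty. So
$g^*\omega_X$ is trivial, which proves the assertion.
\end{proof}

\section{Structure theorems}

\subsection{The Fano case}
\label{subsec:fano}

\begin{theorem}\label{thm:fano}
Let $X$ be a Fano manifold of dimension $n$ with nef tangent bundle.
Then $\ndim(\xi) = 2n-1$. Equivalently, no complete curve passes
through a very general point of $T^*X$.
\end{theorem}

\begin{proof}
The two assertions are equivalent by Proposition \ref{prop:fib}. If
they fail, then $d \geq 1$. By Proposition \ref{prop:leaves}, the ample
line bundle $\omega_X^{-1}$ is then numerically trivial on a subvariety
of dimension $d$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:equiv}
For a Fano manifold $X$ with nef tangent bundle, the following
conditions are equivalent:

\smallskip

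\noindent
{\rm (i)} $\xi$ is big, i.e., $X$ satisfies the weak Campana--Peternell
conjecture.

\smallskip

\noindent
{\rm (ii)} $\bP(T_X)$ is a Mori dream space.

\smallskip

\noindent
{\rm (iii)} $\xi$ is semiample.

\smallskip

\noindent
{\rm (iv)} $\kappa(\xi) = \nu(\xi)$.

\smallskip

\noindent
{\rm (v)} $\nu(\xi) = \ndim(\xi)$.

\smallskip

\noindent
{\rm (vi)} $\kappa(\xi) \geq 2n-2$.
\end{corollary}

\begin{proof}
If (i) holds, then $\omega_P^{-1}$ is nef and big by (\ref{eqn:can}).
So $P$ is of Fano type, and hence a Mori dream space (see
\cite[Cor.~1.3.2]{BCHM10}). Nef line bundles on a Mori dream space are
semiample, and semiample line bundles are abundant. Together with
(\ref{eqn:abund}), this gives the implications
(i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv)$\Rightarrow$(v).
If (v) holds, then $\nu(\xi) = 2n-1$ by Theorem \ref{thm:fano}, which
is (i).

Clearly, (i) implies (vi). If (vi) holds, then either
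$\nu(\xi) = 2n-1$ and we have (i), or
$\nu(\xi) = \kappa(\xi) = 2n-2$ and we have (iv).
\end{proof}

\begin{remarks}
(i) Assume the abundance conjecture for klt pairs in dimension $2n-1$;
a proof is announced in the preprint \cite{Op26}. Then the above
conditions are also equivalent to the existence of an effective
$\bQ$-divisor $\Delta$ on $P$ such that $(P,\Delta)$ is klt and
$K_P + \Delta \sim_{\bQ} 0$.

Indeed, such a divisor exists by Bertini's theorem if $\xi$ is
semiample. Conversely, given $\Delta$, the pair
$\big(P,(1+\varepsilon)\Delta\big)$ is klt for a small rational
$\varepsilon > 0$. Its log canonical class is the nef class
$\varepsilon n \xi$, which is semiample by abundance. No other
statement of this article depends on \cite{Op26}.

\smallskip

\noindent
(ii) Theorem \ref{thm:fano} fails for Fano manifolds whose tangent
bundle is not nef. Let $X$ be a smooth intersection of two quadrics, of
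dimension $n \geq 2$. By \cite{BEHLV24}, $T^*X$ admits a Lagrangian
fibration over $\bC^n$ whose general fibre is the complement of a
closed subset of codimension at least $2$ in an abelian variety. Such a
fibre is covered by complete curves.
\end{remarks}

\subsection{The general case}
\label{subsec:general}

We return to an arbitrary projective manifold $X$ with nef tangent
bundle. We need two results of \cite{DPS94}. First, $X$ has a finite
\'etale cover whose Albanese morphism is smooth and surjective, with
Fano fibres (possibly points); this is the main theorem of that
article. Second, if some Chern number of $X$ is nonzero, then $X$ is
Fano (see \cite[Cor.~2.7, Prop.~3.10]{DPS94}).

\begin{theorem}\label{thm:general}
There is a finite \'etale cover $G \times Y \to X$, where $G$ is an
abelian variety of dimension $d(X)$, and $Y$ is a projective manifold
with nef tangent bundle such that $d(Y) = 0$. No finite \'etale cover
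of $X$ has an abelian factor of larger dimension.
\end{theorem}

\begin{proof}
In view of (\ref{eqn:prod}) and of the invariance of $d(X)$ under
finite \'etale covers, it is enough to split off an abelian variety of
dimension $d = d(X)$. The tangent bundle of the other factor is then
nef, being a quotient of a pull-back of $T_X$. We may assume that
$d \geq 1$, and that the Albanese morphism $\alpha : X \to A$ is smooth
and surjective with Fano fibres.

Consider the foliation $\cF$ and its compact leaves $W = p(F)$. By
Proposition \ref{prop:leaves}(ii), no curve of $W$ lies in a fibre of
$\alpha$. Thus $\alpha\vert_W$ is finite, and
$$
d\alpha : \cF \lto \cO_X \otimes \Lie(A)
$$
is injective at a general point. Its $d$-th exterior power is a nonzero
section of $\det(\cF)^{-1} \otimes \wedge^d \Lie(A)$. But $\det(\cF)$
is nef, because $\cF$ is a direct summand of $T_X$. It follows that
$\det(\cF)$ is trivial, and that this section is a nonzero constant.
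Therefore $d\alpha$ maps $\cF$ isomorphically onto
$\cO_X \otimes \fb$, for some subspace $\fb \subset \Lie(A)$ of
dimension $d$.

The elements of the algebraic group $\Aut^0(X)$ that preserve every
leaf $p(F)$ form a closed subgroup. Let $G$ be its neutral component.
The Lie algebra of $G$ consists of the vector fields tangent to all
these leaves. As the leaves cover a dense subset,
$$
\Lie(G) = H^0(X,\cF) \cong \fb.
$$
The morphism $\alpha$ is equivariant for a homomorphism $G \to A$,
whose differential is the inclusion of $\fb$. So this homomorphism has
a finite kernel, and $G$ is an abelian variety of dimension $d$.

By Poincar\'e's reducibility theorem, there is a quotient
$\psi : A \to A'$ such that the composite $G \to A'$ is an isogeny. The
fibre $Y'$ of the smooth morphism $\psi \circ \alpha$ at $0$ is
nonsingular. The map
$$
G \times Y' \lto X, \qquad (g,y) \longmapsto g \cdot y
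$$
is obtained from that isogeny by base change along
$\psi \circ \alpha$, and so is finite \'etale. We take for $Y$ any
connected component of $Y'$.
\end{proof}

\begin{corollary}\label{cor:semiample}
Let $X$ be a projective manifold such that $\xi$ is semiample. Then
some finite \'etale cover of $X$ is the product of an abelian variety
and a Fano manifold with nef and big tangent bundle. Either factor may
be a point.
\end{corollary}

\begin{proof}
Take a cover $G \times Y$ as in Theorem \ref{thm:general}, and assume
that $m := \dim(Y)$ is positive. The tautological line bundle $\xi_Y$
on $\bP(T_Y)$ is the pull-back of $\xi$ under the natural map
$\bP(T_Y) \subset \bP(T_{G \times Y}) \to P$, and so is semiample.
Since $d(Y) = 0$, it is big by (\ref{eqn:abund}). Thus the Chern number
$\xi_Y^{2m-1}$ of $Y$ is nonzero, and $Y$ is Fano.
\end{proof}

\begin{example}
Let $X = \bP(\cO_E \oplus L)$, where $L$ is a line bundle of degree $0$
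on an elliptic curve $E$. The tangent bundle of $X$ is an extension of
$\cO_X$ by the nef line bundle $T_{X/E}$, and hence is nef. Also,
$\xi^3 = c_1(X)^2 - c_2(X) = 0$, so that $\xi$ is not big.

The surface $X$ has a finite \'etale cover of the form
$E' \times \bP^1$ if and only if $L$ is torsion. By Theorem
\ref{thm:general}, we have $\ndim(\xi) = 2$ if $L$ is torsion, and
$\ndim(\xi) = 3$ otherwise. In the second case $\xi$ has maximal nef
dimension without being big. Any derivation of the weak
Campana--Peternell conjecture from Theorem \ref{thm:fano} must
therefore use the Fano assumption a second time.
\end{example}

\begin{thebibliography}{MOSWW15}

\bibitem[AMW23]{AMW23}
D.~Arapura, L.~Maxim and B.~Wang,
\emph{Hodge-theoretic variants of the Hopf and Singer conjectures},
arXiv:2310.14131.

\bibitem[BHPV04]{BHPV04}
W.~Barth, K.~Hulek, C.~Peters and A.~Van de Ven,
\emph{Compact complex surfaces. Second edition},
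Springer-Verlag, Berlin, 2004.

\bibitem[BCE02]{BCE02}
T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams,
T.~Szemberg and L.~Wotzlaw,
\emph{A reduction map for nef line bundles},
Complex geometry (G\"ottingen, 2000), 27--36, Springer-Verlag, Berlin,
2002.

\bibitem[Be83]{Be83}
A.~Beauville,
\emph{Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern
est nulle},
J. Differential Geom. \textbf{18} (1983), 755--782.

\bibitem[BEHLV24]{BEHLV24}
A.~Beauville, A.~Etesse, A.~H\"oring, J.~Liu and C.~Voisin,
\emph{Symmetric tensors on the intersection of two quadrics and
Lagrangian fibration},
Moduli \textbf{1} (2024).

\bibitem[BCHM10]{BCHM10}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type},
J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[CP91]{CP91}
F.~Campana and T.~Peternell,
\emph{Projective manifolds whose tangent bundles are numerically
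effective},
Math. Ann. \textbf{289} (1991), 169--187.

\bibitem[DPS94]{DPS94}
J.-P.~Demailly, T.~Peternell and M.~Schneider,
\emph{Compact complex manifolds with numerically effective tangent
bundles},
J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[Kan17]{Kan17}
A.~Kanemitsu,
\emph{Fano $5$-folds with nef tangent bundles},
Math. Res. Lett. \textbf{24} (2017), 1453--1475.

\bibitem[Kaw85]{Kaw85}
Y.~Kawamata,
\emph{Pluricanonical systems on minimal algebraic varieties},
Invent. math. \textbf{79} (1985), 567--588.

\bibitem[Ma99]{Ma99}
D.~Matsushita,
\emph{On fibre space structures of a projective irreducible symplectic
manifold},
Topology \textbf{38} (1999), 79--83; Addendum, Topology \textbf{40}
(2001), 431--432.

\bibitem[Mu68]{Mu68}
D.~Mumford,
\emph{Rational equivalence of $0$-cycles on surfaces},
J. Math. Kyoto Univ. \textbf{9} (1968), 195--204.

\bibitem[MOSWW15]{MOSWW15}
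R.~Mu\~noz, G.~Occhetta, L.~E.~Sol\'a Conde, K.~Watanabe and
J.~A.~Wi\'sniewski,
\emph{A survey on the Campana--Peternell conjecture},
Rend. Istit. Mat. Univ. Trieste \textbf{47} (2015), 127--185.

\bibitem[Op26]{Op26}
OpenAI,
\emph{Log abundance in characteristic zero},
preprint (2026), available at github.com/openai/math.

\end{thebibliography}
\end{document}
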